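\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}
{\unskip\nobreak\hfill$\Box$\par\medbreak}

\newcommand{\cd}[2]{{\scriptstyle c}D^{#1}(#2)}
\newcommand{\tc}[1]{\mbox{\rm TC$^{#1}$}}
\newcommand{\inj}{\operatorname{inj}}

\title{Defining Graphs of Bounded Treewidth\\ by Counting Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy

\maketitle

\begin{abstract}
Grohe and Verbitsky proved that an $n$-vertex graph of treewidth $k$ is
definable in first order logic with counting by a sentence with $4k+4$
variables and quantifier depth below $2(k+1)\log n+8k+9$. They concluded that
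isomorphism of graphs of bounded treewidth is testable in \tc1. We give a short
self-contained proof of their theorem, with the better bounds of $3k+2$
variables and depth $2(k+1)\log n+k+2$.

The proof uses no games. By a variation on Lov\'asz's counting argument, a graph
$G$ is determined among all graphs by the numbers of homomorphisms from its own
subgraphs, each extended by one vertex. The defining sentence lists these
numbers.
\end{abstract}

\section{Introduction}

\subsection{Graph Isomorphism for bounded treewidth}

For every fixed $k$, isomorphism of graphs of treewidth $k$ is decidable in
polynomial time \cite{Bod90}. Chandrasekharan \cite{Cha} asked whether it also
has a fast parallel algorithm. Grohe and Verbitsky \cite{GV} placed the problem
in \tc1, the class of problems decided by threshold circuits of polynomial size
and logarithmic depth. Elberfeld and Schweitzer \cite{ES} later placed it in
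logarithmic space by other methods. The result of \cite{GV} has the further
merit that its algorithm is a generic one, namely the Weisfeiler-Lehman (WL)
algorithm stopped after $O(\log n)$ rounds. That so few rounds suffice is a
statement about logical definability, and this statement is our subject.

\subsection{Definability in logarithmic depth}

Write $\cd pG$ for the least quantifier depth of a $p$-variable sentence with
counting quantifiers that defines $G$ up to isomorphism. Grohe and Mari\~no
\cite{GM} showed that bounded treewidth allows a bounded number of variables.
The main theorem of \cite{GV} controls the depth as well: if $G$ has $n$
vertices and treewidth $k$, then
\begin{equation}\label{eq:gv}
\cd{4k+4}G<2(k+1)\log n+8k+9.
\end{equation}
Its proof is a strategy in a pebble game. The strategy follows a pair of
non-isomorphic pieces of two graphs through a sequence of separators. It has to
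compare the multiplicities of colored components, and to prevent the opponent
from leaving the current piece after pebbles have been lifted. Levet, Rombach,
and Sieger \cite{LRS}, who also work with pebble games, reduced the number of
variables to $3k+7$, at depth $O(\log n)$, with the help of Bodlaender's
balanced tree decompositions~\cite{Bod88}.

We prove that
$$
\cd{3k+2}G\le 2(k+1)\log n+k+2
$$
(Theorem \ref{thm:btw}). This implies (\ref{eq:gv}) for all $k\ge0$ and
$n\ge1$, and it yields the \tc1 bound (Corollary \ref{cor:btw}). The separate
result of \cite{GV} on rotation systems is not considered here.

\subsection{Homomorphism counts in place of games}

Lov\'asz \cite{Lov} proved that a graph $G$ is determined by the numbers
$\hom(F,G)$ of homomorphisms from all graphs $F$. Dvo\v{r}\'ak \cite{Dvo} showed
that, for $F$ of bounded treewidth, these numbers are expressible in counting
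logic with boundedly many variables. Versions of his result that keep track of
the quantifier depth appear in \cite{Gro,DJR,FSS}.

The work closest to ours is by Atserias, Kolaitis, and Wu
\cite[Section 3]{AKW}. They showed that two non-isomorphic graphs that
\emph{both} lie in a subgraph-closed class are distinguished by homomorphism
counts from that class. Together with Dvo\v{r}\'ak's theorem, this shows that
$k+1$ variables distinguish any two graphs of treewidth at most $k$. They do not
consider quantifier depth. Moreover, a sentence defining $G$ must exclude
\emph{every} other graph $H$, whatever its treewidth.

We observe that an arbitrary $H$ costs only one more vertex. Let $F$ be a
smallest graph with different numbers of embeddings into $G$ and $H$. Lov\'asz's
argument shows that $\hom(F,G)\ne\hom(F,H)$. Minimality also shows that $F$
minus any vertex embeds into $G$ (Lemma \ref{lem:apex}). We have not seen this
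last step stated elsewhere, and it is the source of the simplification. Once it
is made, all that remains is to evaluate $\hom(F,H)$ by sums and products along
a tree decomposition of $G$. Homomorphisms on different sides of a separator are
chosen independently of each other. Hence there are no components to be matched,
no connectivity tests, and no need to know anything about the structure of~$H$.

The other ingredients are known, and we reprove them in the form we need.
Lemma \ref{lem:arith} is the mechanism behind the result of Dvo\v{r}\'ak just
mentioned. Lemma \ref{lem:split} is the familiar way of cutting a tree into
pieces with at most two boundary edges; compare \cite{Bod88}, the two types of
phases in \cite{GV}, and the Steiner-closed search trees of \cite{BCIKL}. The
parallel implementation of WL is due to \cite{GV}.

\subsection{Organization of the paper}

Section \ref{s:log} introduces the logic, and Section \ref{s:wl} recalls how a
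depth bound becomes a parallel algorithm. The latter section is needed only for
Corollary \ref{cor:btw}. Section \ref{s:graphth} collects two facts about trees
and tree decompositions. The key lemma on homomorphisms is in Section
\ref{s:hom}, and the theorem is proved in Section~\ref{s:btw}.

\section{Logical depth of graphs and of counting functions}\label{s:log}

Graphs are finite and simple, and logarithms are to base 2. Formulas are built
from adjacency and equality by Boolean connectives and quantifiers
$\exists^m x$, read as ``for at least $m$ vertices $x$''. The \emph{depth} of a
formula is the largest number of nested quantifiers in it. The quantifiers
$\forall x$ and $\exists^{=m}x$ (``for exactly $m$ vertices $x$'') are
abbreviations, and each adds 1 to the depth. A sentence \emph{defines} $G$ if it
holds precisely in the graphs isomorphic to $G$. Thus $\cd pG$ is the least
depth of such a sentence in the variables $x_1,\ldots,x_p$, which may be
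requantified. Increasing $p$ cannot increase $\cd pG$.

Fix $p$, and let $S$ be a set with $|S|\le p$. An \emph{$S$-function} $f$ assigns
a non-negative integer $f(H,\alpha)$ to every graph $H$ and every map
$\alpha:S\to V(H)$. Name the elements of $S$ by distinct variables among
$x_1,\ldots,x_p$, so that $\alpha$ becomes an assignment to these variables. We
say that $f$ has \emph{depth at most $r$} if, for each $m\ge0$, the condition
$f(H,\alpha)=m$ is expressed in all graphs $H$ by one formula $[f=m]$ of depth
at most $r$. This formula may use only $x_1,\ldots,x_p$, and its free variables
must be names of elements of~$S$.

Since the variables can be permuted, the choice of names does not matter. In
particular, if $S'\subseteq S$, then an $S'$-function can be regarded as an
$S$-function with the same bound on its depth.

\begin{lemma}\label{lem:arith}
Let $f$ and $g$ be $S$-functions of depth at most $r$.
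\begin{enumerate}
\item
The product $fg$ has depth at most $r$.
\item
For $v\in S$, the $(S\setminus\{v\})$-function obtained by summing $f$ over all
values of $\alpha(v)$ has depth at most $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product is 0 iff $[f=0]\vee[g=0]$, and it is $m>0$ iff
$\bigvee_{ab=m}([f=a]\wedge[g=b])$. If $x$ is the name of $v$, then the sum is
$m$ iff
$$
\Big(\forall x\bigvee_{j=0}^m[f=j]\Big)\ \wedge
\bigvee_{c_1+2c_2+\cdots+mc_m=m}\ \ \bigwedge_{j=1}^m\exists^{=c_j}x\,[f=j],
$$
where the $c_j$ range over non-negative integers.
\end{proof}

\section{The WL algorithm in parallel}\label{s:wl}

\begin{proposition}{\bf(Grohe-Verbitsky \cite{GV})}\label{prop:tc}
Let $p$ be a constant, and let $C$ be a class whose $n$-vertex members $G$
satisfy $\cd pG=O(\log n)$. Then isomorphism between a graph $G\in C$ and an
arbitrary graph $H$ is testable in logspace uniform \tc1.
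\end{proposition}

\begin{proof}
We may assume that both graphs have $n$ vertices. A \emph{position} is a pair
$a=(K,\alpha)$, where $K$ is $G$ or $H$ and $\alpha$ is a partial map from
$\{x_1,\ldots,x_p\}$ to $V(K)$. For $v\in V(K)$, let $a^{x,v}$ be the position
obtained by assigning $v$ to the variable $x$. We use the following version of
WL refinement (cf.\ \cite{CFI}). Put $a\sim_0b$ if the two assignments have the
same domain and satisfy the same atomic formulas. Put $a\sim_{i+1}b$ if
$a\sim_ib$ and, for every variable $x$ and every position $c$,
\begin{equation}\label{eq:refine}
|\{v: a^{x,v}\sim_i c\}|=|\{w: b^{x,w}\sim_i c\}|.
\end{equation}

By induction, each $\sim_i$ is an equivalence relation, and it relates any two
positions that correspond under an isomorphism. Also by induction,
$\sim_i$-equivalent positions satisfy the same formulas of depth at most $i$.
Indeed, to pass from $\psi$ to $\exists^mx\,\psi$, add up (\ref{eq:refine}) over
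the classes on which $\psi$ holds. Therefore, for $r\ge\cd pG$, we have
$G\cong H$ iff $(G,\emptyset)\sim_r(H,\emptyset)$.

There are $2(n+1)^p$ positions, and the table of $\sim_0$ is computable in
constant depth. Given the table of $\sim_i$, each condition (\ref{eq:refine})
compares two sums of $n$ bits, which takes two threshold gates and some
negations. So each round is a threshold circuit of constant depth and polynomial
size, whose wiring is computable in logarithmic space. It remains to stack
$O(\log n)$ rounds.
\end{proof}

\section{Trees and tree decompositions}\label{s:graphth}

A \emph{tree decomposition} of $G$ consists of a tree $T$ and \emph{bags}
$X_t\subseteq V(G)$, one for each node $t$ of $T$. The ends of each edge of $G$
must share a bag, and for each vertex of $G$ the nodes whose bags contain it must
form a nonempty subtree. The graph has \emph{treewidth} at most $k$ if this is
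possible with all $|X_t|\le k+1$. We identify a subtree with its set of nodes.

\begin{lemma}\label{lem:reduced}
A graph with $n\ge1$ vertices and treewidth at most $k$ has a tree decomposition
with at most $n$ nodes, in which each bag has at most $k+1$ vertices and adjacent
bags share at most $k$ vertices.
\end{lemma}

\begin{proof}
Among the decompositions with all $|X_t|\le k+1$, take one with the fewest nodes.
No bag is contained in an adjacent bag, as we could then contract the edge
between them. So adjacent bags share at most $k$ vertices. Root the tree. Every
node is now the topmost node containing some vertex of the graph, so there are at
most $n$ nodes.
\end{proof}

For a nonempty subtree $U$ of a tree $T$, let $b(U)$ be the number of edges of
$T$ that \emph{leave} $U$, that is, have exactly one end in $U$. Put
$$
w(U)=2\log|U|+b(U).
$$

\begin{lemma}\label{lem:split}
If $b(U)\le2$, then there is a node $t\in U$ such that every component $W$ of
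$U-t$ satisfies $b(W)\le2$ and $w(W)\le w(U)-1$.
\end{lemma}

\begin{proof}
Let $c$ be a centroid of $U$, so that each component of $U-c$ has at most $|U|/2$
nodes. For any choice of $t$, a component of $U-t$ is left by one edge to $t$,
and otherwise only by edges that leave~$U$.

If $b(U)\le1$, take $t=c$. Then $|W|\le|U|/2$ and $b(W)\le b(U)+1$, as required.

If $b(U)=2$, let $P$ be the path in $U$ between the inner ends of the two leaving
edges (possibly a single node), and take the node $t$ of $P$ nearest to $c$. No
component $W$ contains both ends of $P$, so $b(W)\le2$. If $c\notin W$, then $W$
lies in a component of $U-c$, and $|W|\le|U|/2$. If $c\in W$, then $W$ is
disjoint from $P$, and $b(W)=1$. Either way, $w(W)\le w(U)-1$.
\end{proof}

\section{Homomorphism counts}\label{s:hom}

A \emph{homomorphism} from $F$ to $K$ is a map $V(F)\to V(K)$ that sends edges to
edges, and an \emph{embedding} is an injective homomorphism. Their numbers are
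denoted by $\hom(F,K)$ and $\inj(F,K)$. The graph with no vertices has exactly
one embedding into every graph.

\begin{lemma}\label{lem:apex}
If $G\not\cong H$, then there are a graph $F$ and a vertex $z$ of $F$ such that
$F-z$ embeds into $G$ and $\hom(F,G)\ne\hom(F,H)$.
\end{lemma}

\begin{proof}
Finite graphs that embed into each other are isomorphic. Hence
$\inj(F,G)\ne\inj(F,H)$ for $F=G$ or for $F=H$. Among all graphs $F$ satisfying
this inequality, choose one with the fewest vertices. It has at least one
vertex~$z$.

Sorting homomorphisms according to the vertices they identify, we obtain
$$
\hom(F,K)=\sum_{\pi}\inj(F/\pi,K),
$$
where $\pi$ ranges over the partitions of $V(F)$ into independent sets, and
$F/\pi$ is the simple graph obtained by merging each class into one vertex.
Except for the partition into singletons, $F/\pi$ has fewer vertices than $F$ and
so contributes equally for $K=G$ and $K=H$. Thus
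$$
\hom(F,G)-\hom(F,H)=\inj(F,G)-\inj(F,H)\ne0.
$$

Finally, $F$ embeds into at least one of $G$ and $H$, and therefore so does
$F-z$. But $\inj(F-z,G)=\inj(F-z,H)$ by minimality. So $F-z$ embeds into both.
\end{proof}

\begin{remark}\rm
The extra vertex cannot be dispensed with. Let $G$ be the 6-cycle and $H$ the
disjoint union of two triangles. A proper subgraph of $G$ with $c$ components and
$e$ edges has $6^c2^e$ homomorphisms to either graph, and $G$ itself has 132 to
either graph. Here the lemma provides a triangle, which is an edge of $G$
extended by~$z$.
\end{remark}

\section{Graphs of bounded treewidth}\label{s:btw}

\begin{theorem}\label{thm:btw}
Every graph $G$ with $n\ge1$ vertices and treewidth at most $k$ satisfies
$$
\cd{3k+2}G\le2(k+1)\log n+k+2.
$$
\end{theorem}

Proposition \ref{prop:tc} turns this bound into an algorithm.

\begin{corollary}\label{cor:btw}
For each fixed $k$, isomorphism of graphs of treewidth at most $k$ is testable in
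\tc1. It is enough that one of the two input graphs obeys the treewidth bound.
\end{corollary}

We now prove the theorem. Put $p=3k+2$ and fix an element $z\notin V(G)$. Let
$\mathcal F$ be the finite set of all graphs $F$ such that $z\in V(F)$ and $F-z$
is a subgraph of $G$. By Lemma \ref{lem:apex}, a graph $H$ is isomorphic to $G$
iff
\begin{equation}\label{eq:sentence}
\bigwedge_{F\in\mathcal F}\ \hom(F,H)=\hom(F,G).
\end{equation}
The right-hand sides are constants. It therefore suffices to show, for each
$F\in\mathcal F$, that the $\emptyset$-function $H\mapsto\hom(F,H)$ has depth at
most $2(k+1)\log n+k+2$.

Fix $F\in\mathcal F$. Take the decomposition of $G$ given by Lemma
\ref{lem:reduced} and intersect its bags with $V(F)$. The result is a tree
decomposition $(T,\{X_t\})$ of $F-z$ that obeys the same three bounds. For a
subtree $U$ of $T$ with $b(U)\le2$, define
$$
V_U=\{z\}\cup\bigcup_{t\in U}X_t,
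\qquad
S_U=\{z\}\cup\Big(V_U\cap\bigcup_{t\notin U}X_t\Big).
$$
Every vertex of $S_U$ other than $z$ lies in both bags of some edge leaving $U$,
so $|S_U|\le2k+1$. Let $h_U$ be the $S_U$-function for which $h_U(H,\alpha)$ is
the number of homomorphisms from the induced subgraph $F[V_U]$ to $H$ that
extend~$\alpha$.

\begin{lemma}\label{lem:depth}
If $b(U)\le2$, then $h_U$ has depth at most $(k+1)(w(U)+1)$.
\end{lemma}

\begin{proof}
We use induction on $|U|$. Choose $t$ by Lemma \ref{lem:split} and put
$S=S_U\cup X_t$. Then $|S|\le(2k+1)+(k+1)=p$. Below, $W$ ranges over the
components of $U-t$; there are none if $|U|=1$.

A vertex in a bag of $W$ occurs in a bag outside $W$ iff it occurs in $X_t$ or in
a bag outside $U$, because $t$ separates $W$ from the rest of $U$. In other
words, $V_W\cap S=S_W$. Thus each vertex of $V_U\setminus S$ occurs only in bags
of a single component $W$, and all its neighbors in $F$ belong to $V_W$. It
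follows that a homomorphism from $F[V_U]$ consists of a homomorphism $\beta$ from
$F[S]$ together with independent extensions of $\beta|_{S_W}$ to the graphs
$F[V_W]$. Hence
\begin{equation}\label{eq:rec}
h_U(H,\alpha)=\sum_{\substack{\beta:S\to V(H)\\ \beta|_{S_U}=\alpha}}
e(H,\beta)\prod_W h_W(H,\beta|_{S_W}),
\end{equation}
where $e(H,\beta)$ is 1 if $\beta$ is a homomorphism from $F[S]$ to $H$, and 0
otherwise.

The $S$-function $e$ has depth 0. By induction, each $h_W$ has depth at most
$(k+1)(w(W)+1)\le(k+1)w(U)$. By Lemma \ref{lem:arith}.1, the summand in
(\ref{eq:rec}) is an $S$-function of depth at most $(k+1)w(U)$. The sum runs over
the images of the at most $k+1$ vertices in $S\setminus S_U$. By Lemma
\ref{lem:arith}.2, it adds at most $k+1$ to the depth.
\end{proof}

Apply the lemma to $U=T$. Here $V_T=V(F)$, $S_T=\{z\}$, and
$w(T)=2\log|T|\le2\log n$. Summing $h_T$ over the image of $z$ gives $\hom(F,H)$,
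which consequently has depth at most
$$
(k+1)(2\log n+1)+1=2(k+1)\log n+k+2.
$$
So (\ref{eq:sentence}) is expressed by a sentence with $3k+2$ variables and at
most this depth. This proves Theorem~\ref{thm:btw}.

\end{document}
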